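\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pf}{P_{\rm f}}
\newcommand{\Pc}{P_{\rm c}}
\newcommand{\Pm}{P_{\rm m}}
\newcommand{\CO}{C_0(P\times\bar U)}
\newcommand{\BB}{B(P\times\bar U)}
\newcommand{\UU}{\mathcal{U}(P\times\bar U)}
\begin{document}
\title[Li-Yorke chaos in pinched attractors]{Li-Yorke chaos in the pinched attractors of non-autonomous reaction-diffusion equations. The case of null measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study scalar linear-dissipative parabolic equations with null upper Lyapunov exponent over a minimal, uniquely ergodic and aperiodic flow. A pinched global attractor is known to be Li-Yorke chaotic when its sections are nontrivial almost everywhere. We show that this hypothesis holds only for a set of coefficients of first category, and we study what happens without it. Chaos is still present for a residual set of coefficients. It is also present in every pinched attractor with a smooth quasi-periodic coefficient, with no arithmetic condition on the frequencies. However, over every base flow there is a dense set of coefficients whose attractor is pinched and has no Li-Yorke pair in any section. For two frequencies, Lipschitz regularity forces chaos and no smaller H\"older exponent does. For $D$ frequencies, the number of derivatives needed is $2^{D+O(\log D)}$.
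\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}\noindent
This paper asks whether a pinched global attractor has to be chaotic. The equations are
$\partial y/\partial t=\Delta y+h(p{\cdot}t,x)\,y+g(p{\cdot}t,x,y)$, with Neumann or Robin boundary conditions. Here $p$ belongs to a minimal aperiodic flow $P$ with a unique ergodic measure $\nu$, the dissipative term $g$ vanishes for $|y|\le r_0$, and the linear part has null upper Lyapunov exponent. We write $\CO$ for the set of continuous coefficients $h$ with this last property.

Caraballo et al.~\cite{clos}, extending the work~\cite{clo} on ordinary differential equations, proved that for $h$ in a residual set $\UU\subset\CO$ the global attractor $\A=\cup_{p\in P}\{p\}\times A(p)$ is pinched. Its sections are nontrivial exactly over an invariant set $\Pf$ of first category, which is determined by the cocycle $c(t,p)$ on the principal bundle. Their main result on chaos, Theorem~5.9 in~\cite{clos}, says that if $\nu(\Pf)=1$, then almost every section is an uncountable scrambled set. Chaos in measure has since been obtained for general compact bases by Obaya and Sanz~\cite{obsa}, and for nonhomogeneous scalar equations by Campos et al.~\cite{cno}.

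The closest earlier work is Langa et al.~\cite{los}. It shows that $A(p)$ is scrambled whenever $p\in\Pf$ and the cocycle is recurrent along the orbit of $p$. These recurrent points form a residual set of full measure. If $\nu(\Pf)=0$, though, $\Pf$ is negligible in both senses, and nothing guarantees that it contains one of them. To our knowledge, it was not known whether chaos must occur in that case. Our main result, Theorem~\ref{teor-main}, gives the following answers.
\begin{itemize}
\item For a residual set of coefficients, $\nu(\Pf)=0$ and yet $A(p)$ is an uncountable scrambled set over uncountably many orbits of $P$. Thus chaos is generic, while the hypothesis of~\cite{clos} is not.
\item The same chaos occurs for \emph{every} $h\in\UU$ which is quasi-periodic with $D$ frequencies and of class $C^r$ on the torus, with $r=(D+1)2^{D+1}$. Lipschitz regularity is enough if $D=2$.
\item Over \emph{every} base flow, there is a dense set of $h\in\UU$ for which $\Pf$ is a single orbit and no section contains a Li-Yorke pair. Hence pinching alone does not imply chaos.
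\item The quasi-periodic result fails in class $C^r$ for $r<2^{D-1}/(eD)$, and also for $r<D-1$. In particular it is sharp in the H\"older scale for $D=2$.
\end{itemize}

The paper is organized as follows. Section~\ref{sec-preli} fixes the setting and states the known facts that we use. Section~\ref{sec-linear} deals with the linear equations and contains the new arguments. Chaos comes from points at which $c(\cdot,p)$ attains its maximum and which are recurrent. To exclude chaos, we build cocycles for which every orbit bounded above can be identified.

Two classical lines of work enter here. The use of series of coboundaries to produce divergent orbits goes back to Besicovitch~\cite{besi}; see Fr\k{a}czek and Lema\'nczyk~\cite{frle}. Recurrence of integrals of smooth quasi-periodic functions is Kozlov's problem. It was treated by Sidorov~\cite{sido} for two frequencies, by Konyagin~\cite{kony} for odd functions, and by Moshchevitin~\cite{mos98} in general. Konyagin also gave finitely smooth counterexamples; see Section~8 in Moshchevitin~\cite{mos23}. We indicate below where these ideas are used.

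In Section~\ref{sec-nonlinear} we translate the properties of the cocycle into properties of the attractor and prove the main theorem. The translation is largely a variant of results in~\cite{los}. We include short proofs, which do not need $g$ to be odd and also cover $r_0=0$.

\section{Basic notions}\label{sec-preli}\noindent
Let $(t,p)\mapsto p{\cdot}t$ be a minimal, uniquely ergodic and aperiodic flow on a compact metric space $P$, with ergodic measure $\nu$. Let $U\subset\R^m$ be a bounded, connected and smooth domain, and let $\alpha\ge0$ be smooth on $\partial U$. We consider
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
\partial y/\partial t=\Delta y+h(p{\cdot}t,x)\,y+g(p{\cdot}t,x,y)\,,& t>0,\ x\in U,\\[.1cm]
\alpha(x)\,y+\partial y/\partial n=0\,,& t>0,\ x\in\partial U,
\end{array}\right.
\end{equation}
where $h$, $g$ and $g_y=\partial g/\partial y$ are continuous and:
\begin{itemize}
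\item[(c1)] $g(p,x,0)=g_y(p,x,0)=0$ and $y\,g(p,x,y)\le0$;
\item[(c2)] $g(p,x,y)/y\to-\infty$ as $|y|\to\infty$, uniformly on $P\times\bar U$;
\item[(c3)] for some $r_0\ge0$, $g(p,x,y)=0$ exactly when $|y|\le r_0$.
\end{itemize}
Only when it is explicitly mentioned do we assume strict sublinearity:
\begin{itemize}
\item[(c4)] $g(p,x,\lambda y)/(\lambda y)>g(p,x,y)/y$ for $|y|>r_0$ and $0<\lambda<1$.
\end{itemize}
It holds, for example, for the Chafee-Infante terms $-\operatorname{sgn}(y)\,(|y|-r_0)_+^3$.

We work with mild solutions $u(t,p,z)$ in $X=C(\bar U)$, with the sup-norm, and $z\gg0$ means $\min z>0$. These solutions define a strongly monotone skew-product semiflow with relatively compact semiorbits. It has a global attractor $\A$, and $A(p)$ consists of the values at time $0$ of the bounded entire solutions along the orbit of $p$ (see~\cite{clo2,clos,obsa}).

Two points form a \emph{Li-Yorke pair} if the distance between their trajectories has null inferior limit and positive superior limit as $t\to\infty$. A set is \emph{scrambled} if any two distinct points in it form such a pair. We call the section $A(p)$ \emph{chaotic} if $\{p\}\times A(p)$ contains an uncountable scrambled set, and \emph{fully chaotic} if it is itself one.

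A \emph{cocycle} is a continuous map $\ell:\R\times P\to\R$ with $\ell(t+s,p)=\ell(t,p{\cdot}s)+\ell(s,p)$. It is a \emph{coboundary} if $\ell(t,p)=k(p{\cdot}t)-k(p)$ for some $k\in C(P)$. Two cocycles are \emph{cohomologous} if they differ by a coboundary. The \emph{mean} of $\ell$ is $\int_P\ell(1,p)\,d\nu$, and by unique ergodicity $\ell(t,p)/t$ tends to it uniformly as $|t|\to\infty$. For $T>0$ the cocycle identity gives
\begin{equation}\label{cohom}
\frac1T\int_0^t\ell(T,p{\cdot}s)\,ds=\ell(t,p)+k(p{\cdot}t)-k(p)\,,\qquad k(p)=\frac1T\int_0^T\ell(s,p)\,ds\,.
\end{equation}

Let $\phi(t,p)$ be the solution operators of~\eqref{pde} with $g=0$. They admit a continuous separation (Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{pote}, Shen and Yi~\cite{shyi}). This is a continuous invariant splitting $X=\R\,e(p)\oplus X_2(p)$, where $e(p)\gg0$, $\|e(p)\|=1$ and $X_2(p)$ contains no nonzero nonnegative function, such that
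\begin{equation}\label{sep}
\phi(t,p)\,e(p)=c(t,p)\,e(p{\cdot}t)\,,\qquad \|\phi(t,p)|_{X_2(p)}\|\le C\exp(-\delta t)\,c(t,p)
\end{equation}
for $t\ge0$ and some $C,\delta>0$. The map $\ell_h=\ln c$ extends to a cocycle, whose mean is the upper Lyapunov exponent. We add the subindex $h$ to other objects when needed.

Let $\CO$ be the set of maps $h$ for which $\ell_h$ has mean zero. Let $\BB$ be the subset for which $\ell_h$ is a coboundary, and let $\UU=\CO\setminus\BB$. We use these facts from Section~4 of~\cite{clos}:
\begin{itemize}
\item[(F1)] $\CO$ is closed in $C(P\times\bar U)$, so it is a complete metric space.
\item[(F2)] If $\ell_h(\cdot,p)$ is bounded on a half-line for one $p$, then $h\in\BB$.
\item[(F3)] $\ell_{h+k}(t,p)=\ell_h(t,p)+\int_0^tk(p{\cdot}s)\,ds$ for $k\in C(P)$. Besides, $\ell_{\gamma_0}=0$ for the first eigenvalue $\gamma_0$ of $-\Delta$ with the given boundary condition.
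\end{itemize}
Finally, put $M(p)=\sup_{t\in\R}c(t,p)$ and define the invariant sets $\Pm\subseteq\Pc\subseteq\Pf$ by
\begin{align*}
\Pf&=\{p\mid \textstyle\sup_{t\le0}c(t,p)<\infty\}\,,\\
\Pc&=\{p\mid M(p)<\infty\ \text{ and }\ \textstyle\limsup_{t\to\infty}c(t,p)>0\}\,,\\
\Pm&=\{p\mid \textstyle\limsup_{t\to-\infty}c(t,p)=\limsup_{t\to\infty}c(t,p)=M(p)<\infty\}\,.
\end{align*}

\section{Linear parabolic PDEs: orbits along which the cocycle is bounded above}\label{sec-linear}\noindent
We begin with the dependence of the cocycle on $h$, using an implicit function argument in the manner of Ruelle~\cite{ruel}. By a \emph{quasi-periodic base} we mean $P=\T^D=\R^D/\Z^D$, $D\ge2$, with $p{\cdot}t=p+t\omega$ and $\omega$ having rationally independent components. In that case the regularity of $h$ refers to the map $\T^D\to X$, $p\mapsto h(p,\cdot)$. Write $I(z)=\int_Uz\,dx$.

\begin{lema}\label{lema-smooth}
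For each $t$, $\ell_h(t,p)$ is continuous in $(h,p)$. Moreover, $\ell_h$ is cohomologous to $\int_0^ta_h(p{\cdot}s)\,ds$ for a map $a_h\in C(P)$ with the following property: over a quasi-periodic base, if $h$ is Lipschitz, or of class $C^r$ with $r$ an integer, then so is $a_h$.
\end{lema}
\begin{proof}
Iterating the variation of constants formula expresses $\phi_h(t,\cdot)$ as a power series in $h$, whose $n$-th term has norm at most $(t\|h\|)^n/n!$. Hence the formula
\[
F(h,v)(p{\cdot}1)=\phi_h(1,p)\,v(p)\big/I\big(\phi_h(1,p)\,v(p)\big)
\]
defines a $C^\infty$ map. Here $v$ ranges over the strongly positive elements of the affine space $\{v\in C(P,X)\mid I(v(p))=1\ \forall p\}$, which form an open set. By~\eqref{sep} the iterates of $F(h,\cdot)$ converge to $\hat e_h=e_h/I(e_h)$, which is therefore its only fixed point.

The derivative of the $n$-th iterate at $\hat e_h$ sends $w$ to the map
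\[
p{\cdot}n\mapsto\frac{\zeta-I(\zeta)\,\hat e_h(p{\cdot}n)}{I(\phi_h(n,p)\,\hat e_h(p))}\,,\qquad \zeta=\phi_h(n,p)\,w(p)\,.
\]
The component of $w(p)$ along $e_h(p)$ does not contribute, so this derivative has norm $O(\exp(-\delta n))$. Thus ${\rm Id}-D_vF(h,\hat e_h)$ is invertible, and $h\mapsto\hat e_h$ is $C^\infty$ by the implicit function theorem. This gives the continuity of $\ell_h$.

It also shows that $a_h(p)=\ln I(\phi_h(1,p)\,\hat e_h(p))$ defines a $C^\infty$ map $h\mapsto a_h\in C(P)$. This $a_h$ is the value at $t=1$ of the cocycle $\ell_h(t,p)+\ln I(e_h(p{\cdot}t))-\ln I(e_h(p))$, so~\eqref{cohom} gives the cohomology.

On the torus, the translates $h_s=h(\cdot+s,\cdot)$ satisfy $a_{h_s}(0)=a_h(s)$. The map $s\mapsto h_s\in C(P\times\bar U)$ is as regular as $h$, and the last claim follows by composition.
\end{proof}

We call $p$ a \emph{returning point} of a cocycle $\ell$ if $\sup_{t\in\R}\ell(t,p)<\infty$ and there are $t_j\to\infty$ with $p{\cdot}t_j\to p$ and $\ell(t_j,p)\to0$. Cohomologous cocycles have the same returning points. Part (i) of the next lemma is classical.

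\begin{lema}\label{lema-return}
{\rm(i)} If $\ell$ has mean zero, then $Z(\ell)=\{p\mid \ell(t,p)\le0\ \forall t\in\R\}$ is not empty.

{\rm(ii)} If $\ell_h$ has a returning point, then $\Pm$ contains uncountably many orbits.
\end{lema}
\begin{proof}
(i) Fix $p$. For $\varepsilon>0$ the function $\ell(t,p)-\varepsilon|t|$ attains its maximum at some $t_\varepsilon$. Then $\ell(s,p{\cdot}t_\varepsilon)\le\varepsilon|s|$ for all $s$, so any limit point of $p{\cdot}t_\varepsilon$ as $\varepsilon\to0$ lies in $Z(\ell)$.

(ii) Let $p_0$ be a returning point, and consider the flow $\pi_t(p,y)=(p{\cdot}t,c(t,p)\,y)$ on $P\times\R$. The orbit closure $K$ of $(p_0,1)$ is compact and equals the omega-limit set of this point. So any two nonempty open subsets $O,O'$ of $K$ satisfy $\pi_tO\cap O'\ne\emptyset$ for arbitrarily large positive $t$. Exchanging $O$ and $O'$, the same holds for negative $t$. By Baire's theorem, the invariant set $K^*$ of points whose alpha-limit and omega-limit sets both equal $K$ is residual in $K$.

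A compact orbit segment has empty interior in $K$. Otherwise the orbit of $(p_0,1)$ would meet it at arbitrarily large times and would be periodic. Hence $K^*$ contains uncountably many orbits.

If $(p,y)\in K^*$, then the supremum of $c(t,p)\,y$ and its superior limits at $\pm\infty$ all equal $\max\{y'\mid (p',y')\in K\}\ge1$. Thus $p\in\Pm$ and $y$ is determined by $p$. So distinct orbits in $K^*$ project onto distinct orbits in $\Pm$.
\end{proof}

\subsection{Continuous coefficients}
Series of coboundaries with one divergent orbit appear in~\cite{besi,frle}. In the next construction the scales are interlaced so that all the other orbits are controlled too.

\begin{teor}\label{teor-orbit}
Fix $p_0\in P$. There is a dense set of $h\in\CO$ for which $\Pf$ is the orbit of $p_0$ and $c(t,p_0)\to0$ as $|t|\to\infty$. These maps belong to $\UU$. The set $\BB$ is also dense.
\end{teor}
\begin{proof}
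Put $w_1=1$ and $w_2=2$. Given $w_k$ and $w_{k+1}$, we use that $p_0$ is not periodic to choose a closed ball $V_k$ centered at $p_0$, of radius at most $1/k$ and contained in the previous one, such that
\begin{equation}\label{Vk}
V_k{\cdot}s\cap V_k=\emptyset\qquad\text{for }2^{-k}\le|s|\le2w_{k+1}\,.
\end{equation}
Take a continuous map $\chi_k:P\to[0,1]$ which vanishes outside $V_k$ and has $\chi_k(p_0)=1$, and define
\[
\psi_k(p)=\max_{s\in\R}\,\chi_k(p{\cdot}s)\,(1-|s|/w_k)_+\,.
\]
Then $\psi_k:P\to[0,1]$ is continuous, $\psi_k(p_0)=1$, and $|\psi_k(p{\cdot}t)-\psi_k(p)|\le|t|/w_k$.

By minimality there is an $N_k\ge1$, not smaller than the previous one, such that every orbit segment of length $N_k$ meets the open neighbourhood
\[
O_k=\Big\{q\in P\;\Big|\;\sum_{j\le k}j\,(1-\psi_j(q))<1\Big\}
\]
of $p_0$. Put $w_{k+2}=\max\{w_{k+1}+1,\,2^k(k+2)N_k\}$. This completes the induction, and it gives $N_k\sum_{j\ge k+2}j/w_j\le1$. In particular
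\[
\ell^*(t,p)=\sum_{k\ge1}k\,\big(\psi_k(p{\cdot}t)-\psi_k(p)\big)
\]
converges uniformly for bounded $t$ and defines a cocycle of mean zero.

At $p_0$ all the terms are nonpositive. If $w_k+1\le|t|\le w_{k+1}+1$ and $|s|\le w_k$, then $1\le|t+s|\le2w_{k+1}$. So $\psi_k(p_0{\cdot}t)=0$ by~\eqref{Vk}, and $\ell^*(t,p_0)\le-k$. Hence $\ell^*(t,p_0)\to-\infty$ as $|t|\to\infty$.

Suppose now that $\psi_k(p)>0$ for all large $k$, and choose $|s_k|<w_k$ with $p{\cdot}s_k\in V_k$. Since also $p{\cdot}s_{k+1}\in V_k$, condition~\eqref{Vk} forces $|s_{k+1}-s_k|<2^{-k}$. Thus $s_k$ converges to some $s$, and $p{\cdot}s=p_0$.

Consequently, if $p$ is outside the orbit of $p_0$, then $\psi_k(p)=0$ for infinitely many $k$. Take $i\le k$ with $\psi_i(p)=\psi_{k+1}(p)=0$, and $t\in[-N_k,0]$ with $p{\cdot}t\in O_k$. In $\ell^*(t,p)$:
\begin{itemize}
\item the first $k$ terms add up to at least $\sum_{j\le k}j(1-\psi_j(p))-1\ge i-1$;
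\item the term of index $k+1$ is nonnegative;
\item the remaining terms add up to at least $-N_k\sum_{j\ge k+2}j/w_j\ge-1$.
\end{itemize}
Since $i$ can be arbitrarily large, $\sup_{t\le0}\ell^*(t,p)=\infty$.

Finally, given $h\in\CO$, put $h'=h-\ell_h(T,\cdot)/T+\varepsilon\,\ell^*(1,\cdot)$. It tends to $h$ as $T\to\infty$ and $\varepsilon\to0$. By (F3) and~\eqref{cohom}, $\ell_{h'}$ is cohomologous to $\varepsilon\ell^*$. So $h'$ has the required properties if $\varepsilon>0$, and $h'\in\BB$ if $\varepsilon=0$.
\end{proof}

\begin{teor}\label{teor-generic}
There is a residual subset of $\CO$, contained in $\UU$, for whose elements $\nu(\Pf)=0$ and $\Pm$ contains uncountably many orbits.
\end{teor}
\begin{proof}
For $j\ge1$, let $\mathcal O_j$ be the set of $h\in\CO$ such that for every $p\in Z(\ell_h)$ there is a $t>j$ with
\begin{equation}\label{Oj}
\operatorname{dist}(p{\cdot}t,p)<1/j\qquad\text{and}\qquad|\ell_h(t,p)|<1/j\,.
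\end{equation}
Every point of $P$ is recurrent, so $\mathcal O_j$ contains $\BB$ and is dense.

It is also open. Suppose that $h_i\to h$ and that $p_i\in Z(\ell_{h_i})$ violates~\eqref{Oj} for $h_i$ and all $t>j$. By Lemma~\ref{lema-smooth}, any limit point of $(p_i)$ lies in $Z(\ell_h)$ and violates~\eqref{Oj} for $h$ and all $t>j$.

For $h$ in the residual set $\bigcap_j\mathcal O_j$, every point of $Z(\ell_h)$ is returning. Lemma~\ref{lema-return} then gives the claim on $\Pm$.

Next, let $E_n(h)=\{p\mid\ell_h(t,p)\le n\ \forall t\le0\}$ and $\mathcal F_n=\{h\in\CO\mid\nu(E_n(h))\ge1/2\}$. If $h_i\to h$, then $\limsup_iE_n(h_i)\subseteq E_n(h)$, so $\mathcal F_n$ is closed. A single orbit of an aperiodic flow has null measure, so $\mathcal F_n$ has empty interior by Theorem~\ref{teor-orbit}. Outside $\bigcup_n\mathcal F_n$ we have $\nu(\Pf)\le1/2$. Hence $\nu(\Pf)=0$ by ergodicity, and $h\notin\BB$.
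\end{proof}

\subsection{Quasi-periodic coefficients}
At a point of $Z(\ell)$ it is enough to control the symmetric sum $\ell(t,p)+\ell(-t,p)$, which is the integral of an odd function. The estimates for this sum are of the kind obtained in~\cite{sido,kony,mos98}, and we claim no novelty for them. We prove them in the form that we need. Let $\langle\xi\rangle$ be the distance from $\xi$ to $\Z$, and let $|n|=\max_i|n_i|$.

\begin{teor}\label{teor-qp}
Let the base be quasi-periodic and let $h\in\CO$. Assume that $h$ is of class $C^r$ with $r=(D+1)2^{D+1}$, or that $D=2$ and $h$ is Lipschitz. Then $\Pm$ contains uncountably many orbits.
\end{teor}
\begin{proof}
Let $a=a_h$ be given by Lemma~\ref{lema-smooth}. Put $\ell(t,p)=\int_0^ta(p+s\omega)\,ds$ and $S_ta(p)=\ell(t,p)+\ell(-t,p)$. We will find $t_j\to\infty$ such that
\begin{equation}\label{goal}
t_j\omega\to0\ \text{ in }\T^D\qquad\text{and}\qquad\|S_{t_j}a\|_\infty\to0\,.
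\end{equation}
For $p\in Z(\ell)$ we have $S_{t_j}a(p)\le\ell(t_j,p)\le0$. So $p$ is then a returning point, and Lemma~\ref{lema-return} applies.

The operator $S_t$ annihilates constants. For $n\ne0$ it multiplies $\exp(2\pi i\,n\cdot p)$ by a factor of modulus
\begin{equation}\label{mult}
\frac{2\sin^2(\pi t\,n\cdot\omega)}{\pi|n\cdot\omega|}\le\min\Big\{\frac{2\pi\langle t\,n\cdot\omega\rangle^2}{|n\cdot\omega|}\,,\;2|t|\Big\}\,.
\end{equation}

\emph{The Lipschitz case.} Rescaling time, assume that $\omega=(1,\vartheta)$. Let $q$ run through the denominators of the convergents of $\vartheta$. Then $q\omega=(0,v)$ in $\T^2$, with $|v|<\langle j\vartheta\rangle$ for $0<j<q$. For smooth $f$,
\[
S_qf(p)=\int_0^q\!\!\int_0^v\partial_2f\big(p+s\omega-(0,x)\big)\,dx\,ds\,.
\]
The map $(s,x)\mapsto p+s\omega-(0,x)$ preserves area and is injective in the interior of this rectangle. Hence $\|S_qf\|_\infty\le\|\partial_2f\|_{L^1}$. This bound extends to Lipschitz $f$, because the Fej\'er means of $f$ converge uniformly and their derivatives converge in $L^1$. By~\eqref{mult}, $\|S_qf\|_\infty\to0$ for trigonometric polynomials $f$. Approximating $a$ by its Fej\'er means, we get~\eqref{goal}.

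\emph{The $C^r$ case.} Fix an integer $N\ge D!$ and put $R=N^{D+1}$. Choose $n_1,\dots,n_D\in\Z^D$ successively, so that $n_i$ minimizes $|n\cdot\omega|$ among the vectors with $|n|\le N$ outside the linear span of the previous ones. The numbers $\eta_i=|n_i\cdot\omega|$ are positive and nondecreasing. Put
\[
b_i=\lceil R\,\eta_i^{-1/2}\rceil\,,\qquad Q_i=b_{i+1}\cdots b_D\,,\qquad Q_D=1\,.
\]
Let $j\in\{1,\dots,D\}$ be the largest index with $RQ_j\le\eta_j^{-1/2}$, or $j=0$ if there is none. For $i>j$ we have $b_i\le R^2Q_i$, and so $R^2Q_{i-1}\le(R^2Q_i)^2$. Hence $R^2Q_j\le R^{2^{D+1}}$.

The pigeonhole principle gives an integer $1\le q\le Q_j$ with $\langle q\,n_i\cdot\omega\rangle\le1/b_i$ for $i>j$. For $i\le j$ we have $q\,\eta_i\le Q_j\,\eta_j^{1/2}\eta_i^{1/2}\le\eta_i^{1/2}/R$. Thus
\[
\langle q\,n_i\cdot\omega\rangle\le\eta_i^{1/2}/R\qquad\text{for all }i\,.
\]
Let $J=|\det(n_1,\dots,n_D)|\le D!\,N^D\le R$ and $t_N=qJ$. Then $t_N\le R^{2^{D+1}-1}=N^{r-D-1}$.

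Given $0<|n|\le N$, let $k$ be the least index such that $n$ is in the span of $n_1,\dots,n_k$. Then $|n\cdot\omega|\ge\eta_k$. By Cramer's rule, $Jn$ is a combination of $n_1,\dots,n_k$ with integer coefficients of modulus at most $D!\,N^D$. Therefore
\[
\langle t_N\,n\cdot\omega\rangle\le\frac{D\cdot D!}{N}\,|n\cdot\omega|^{1/2}\qquad\text{for }0<|n|\le N\,.
\]
In particular $t_N\omega\to0$ in $\T^D$. Since $t_N$ is a positive integer and the flow is aperiodic, $t_N\to\infty$. Finally, $|\hat a(n)|=O(|n|^{-r})$, so~\eqref{mult} gives
\[
\|S_{t_N}a\|_\infty\le O(N^{-2})\sum_{|n|\le N}|\hat a(n)|+2N^{r-D-1}\sum_{|n|>N}|\hat a(n)|=O(N^{-1})\,.\qedhere
\]
\end{proof}

The regularity required must grow exponentially with $D$. Define
\[
\rho_D=\sup_{1<\beta<2}\,(2-\beta)(1+\beta+\dots+\beta^{D-2})\,.
\]
Letting $\beta\to1$, and taking $\beta=2-2/D$ when $D\ge3$, one gets $\rho_D\ge\max\{D-1,\,2^{D-1}/(eD)\}$. Examples with one divergent integral and smoothness of order $2^D/D$ are known~\cite{kony,mos23}, and our function is of the same type. What we add is Statement~3 below, which deals with every initial phase. For non-integer $r$, $C^r$ denotes the H\"older class.

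\begin{teor}\label{teor-sharp}
For $D\ge2$ and $0<r<\rho_D$, there are a quasi-periodic base $\T^D$ and a map $h\in\UU$ of class $C^r$ for which $\Pc=\emptyset$.
\end{teor}
\begin{proof}
Fix $\beta\in(1,2)$ with $r<(2-\beta)(\beta^{D-1}-1)/(\beta-1)$, and let $q_k=\lceil\exp(\beta^k)\rceil\ge3$. Let $n_1,\dots,n_D$ be the canonical basis of $\Z^D$, and define
\[
n_{k+D}=n_k-q_k\,n_{k+1}\,,\qquad k\ge1\,.
\]
Any $D$ consecutive vectors form a basis of $\Z^D$. The closed cones $\{\omega\mid n_i\cdot\omega\ge0\text{ for }k\le i<k+D\}$ decrease with $k$, so they share a vector $\omega\ne0$.

The numbers $L_k=n_k\cdot\omega\ge0$ satisfy $L_k=q_kL_{k+1}+L_{k+D}$. If one of them vanished, so would all the later ones, and then $\omega=0$. So they are positive and $q_k<L_k/L_{k+1}<q_k+1$. By induction,
\begin{equation}\label{sizes}
\ln L_k=-\frac{\beta^k}{\beta-1}+O(k)\,,\qquad\ln|n_k|\le\frac{\beta^k}{\beta^D-\beta}+O(k)\,.
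\end{equation}

\emph{Statement 1: the components of $\omega$ are rationally independent.} Let $n\in\Z^D$ satisfy $n\cdot\omega=0$. Let $\kappa_k\in\Z$ be its first coordinate in the basis $n_k,\dots,n_{k+D-1}$. The recurrence shows that, for $k\ge D$, its other coordinates are $\kappa_{k-D+1},\dots,\kappa_{k-1}$. Then $n\cdot\omega=0$ gives $|\kappa_k|\le q_k^{-1}(|\kappa_{k-D+1}|+\dots+|\kappa_{k-1}|)$. So $\kappa_k=0$ for large $k$, and $n=0$.

Now put $H_k=k!\,(L_{k-1}/L_k)^2$ and $a(p)=-2\pi\sum_{k\ge2}H_kL_k\sin(2\pi n_k\cdot p)$. By~\eqref{sizes},
\[
\ln\big(H_kL_k|n_k|^r\big)\le\beta^k\Big(\frac2\beta-\frac1{\beta-1}+\frac r{\beta^D-\beta}+o(1)\Big)\,.
\]
The constant in parentheses is negative by the choice of $\beta$, so $a\in C^r$. For $h=\gamma_0+a$, (F3) gives
\[
\ell_h(t,p)=\sum_{k\ge2}H_k\big(\cos2\pi(n_k\cdot p+L_kt)-\cos2\pi n_k\cdot p\big)\,.
\]

\emph{Statement 2: $\ell_h(t,0)\to-\infty$ as $|t|\to\infty$, and so $h\in\UU$.} Indeed, all the terms are nonpositive at $p=0$. For $1/(2L_{k-1})\le|t|\le1/(2L_k)$, the $k$-th one is at most $-8H_kL_k^2t^2\le-2\,k!$.

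\emph{Statement 3: if $\sup_{t\in\R}\ell_h(t,p)<\infty$, then $p$ lies on the orbit of $0$.} Let $\xi_k\in[-1/2,1/2]$ be congruent to $n_k\cdot p$ modulo $1$, and put $\sigma_k=\xi_kL_{k-1}/L_k$. We first show that $|\sigma_k|<0.9$ for all large $k$.

Call $t$ a \emph{$j$-peak} if $\xi_j+L_jt\in\Z$. Starting from a $k$-peak $t_k$, let $t_{j-1}$ be a $(j-1)$-peak nearest to $t_j$, for $j=k,\dots,3$, and put $t=t_2$. Then $|t-t_j|\le\frac12\sum_{i<j}L_i^{-1}$. Hence $L_{j-1}|t-t_j|\le1$ for $2\le j\le k$, and $L_{k-1}|t-t_k|\le\frac12+o(1)$ as $k\to\infty$. Besides,
\begin{align*}
H_j\big(1-\cos2\pi(\xi_j+L_jt)\big)&\le2\pi^2j!\,L_{j-1}^2(t-t_j)^2\,,\\
H_k(1-\cos2\pi\xi_k)&\ge8H_k\xi_k^2=8\,k!\,\sigma_k^2\,.
\end{align*}
Since $\sum_{j<k}j!=o(k!)$, the terms of $\ell_h(t,p)$ of index at most $k$ add up to at least $k!\,(8\sigma_k^2-\pi^2/2-o(1))$.

Suppose that $|\sigma_k|\ge0.9$ with $k$ large, and apply this procedure to the two $k$-peaks adjacent to $0$. Their distances to $0$ lie between $|\sigma_k|/L_{k-1}$ and $1/L_k$, and the smaller one equals $|\sigma_k|/L_{k-1}$. The procedure moves each peak by less than its distance to $0$. So we obtain times $t^-<0<t^+$ with $|t^-t^+|\le4|\sigma_k|/(L_{k-1}L_k)$.

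Let $W(t)$ be the sum of the terms of index greater than $k$. Then $W(0)=0$ and $\|W''\|_\infty=O((k+1)!\,L_k^2)$. Linear interpolation between $t^-$ and $t^+$ gives
\[
\max\{W(t^-),W(t^+)\}\ge-\tfrac12\|W''\|_\infty|t^-t^+|\ge-o(k!)\,|\sigma_k|\,.
\]
As $8\cdot0.9^2-\pi^2/2>1.5$, we get $\max\{\ell_h(t^-,p),\ell_h(t^+,p)\}\ge k!$. This can only happen for finitely many $k$.

Thus $|\sigma_k|<0.9$ for large $k$. Then $\xi_k\to0$ and $q_k|\xi_{k+1}|\le|\sigma_{k+1}|<0.9$. So the integer $\xi_{k+D}-\xi_k+q_k\xi_{k+1}$ is zero for large $k$.

Put $s_k=\xi_k/L_k$ and $\delta_k=L_k(s_{k+1}-s_k)=\sigma_{k+1}-\xi_k$, which is a bounded sequence. Subtract $s_{k+1}(L_{k+D}-L_k+q_kL_{k+1})=0$ from the last identity to obtain
\[
\delta_k=-L_{k+D}(s_{k+D}-s_{k+1})=-\sum_{i=1}^{D-1}\frac{L_{k+D}}{L_{k+i}}\,\delta_{k+i}\,.
\]
The coefficients tend to $0$. Hence, for large $K$, $\sup_{k\ge K}|\delta_k|$ is at most half of itself, and it vanishes. So $s_k$ equals a constant $s$ for large $k$, and $n_k\cdot(p-s\omega)\in\Z$ for these $k$. These vectors $n_k$ generate $\Z^D$, so $p=s\omega$ in $\T^D$.

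Statements 2 and 3 show that $\Pc=\emptyset$.
\end{proof}

\section{Attractors for the nonlinear PDEs. Presence and absence of chaos}\label{sec-nonlinear}\noindent
We need two facts about mild solutions of $\partial w/\partial t=\Delta w+V(t)\,w+F(t)$, with the boundary condition in~\eqref{pde}. Here $V$ and $F$ are continuous $X$-valued maps and $\|V\|\le K$.

\begin{lema}\label{lema-pos}
{\rm(i)} If $w(0)\ge0$ and $F\ge0$, then $w(t)\ge0$ for $t\ge0$. If in addition $w(t)$ has a zero in $\bar U$ for some $t>0$, then $w(0)=F(0)=0$.

{\rm(ii)} Let $h\in\CO$, $V(t)\le h(p{\cdot}t,\cdot)$ and $F=0$. If $w$ is a bounded entire solution and $w(0)$ has a zero in $\bar U$, then $w(0)=0$.
\end{lema}
\begin{proof}
On nonnegative functions, the evolution operator $\Phi(t,s)$ for $F=0$ lies between $\exp(-K(t-s))$ and $\exp(K(t-s))$ times the heat semigroup. The Neumann or Robin heat kernel is continuous and strictly positive on $\bar U\times\bar U$ at positive times. So (i) follows from the variation of constants formula. We also get constants $0<k_1<k_2$ such that $\Phi=\Phi(s+1,s)$ satisfies $k_1I(z)\le\Phi z\le k_2I(z)$ for all $s$ and $z\ge0$.

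For (ii), write $z=z^+-z^-$ and suppose that $\Phi z$ vanishes at $x_0$. Then
\[
k_2I(z^\pm)\ge(\Phi z^\pm)(x_0)=\tfrac12(\Phi|z|)(x_0)\ge\tfrac12k_1I(|z|)\,.
\]
Hence $\Phi z^\pm\ge\frac12(k_1/k_2)^2\,\Phi|z|$, and
\[
|\Phi z|=\Phi|z|-2\min\{\Phi z^+,\Phi z^-\}\le\varrho\,\Phi|z|\,,\qquad\varrho=1-(k_1/k_2)^2<1\,.
\]
Since $U$ is connected and a strict sign is preserved forwards in time, $w(t)$ has a zero for every $t\le0$. Iterating and using $V\le h$,
\[
|w(0)|\le\varrho^n\,\phi(n,p{\cdot}(-n))\,|w(-n)|\le C\varrho^n\,c(n,p{\cdot}(-n))\,.
\]
The right-hand side tends to $0$, because $\ell_h$ has mean zero.
\end{proof}

A bounded solution $u$ of~\eqref{pde} solves the linear equation with $V=h+g(\cdot,\cdot,u)/u\le h$. Therefore
\begin{equation}\label{dom}
\|u(t)\|\le C\,\|u(s)\|\,c(t,p)/c(s,p)\qquad\text{for }s\le t\,.
\end{equation}
By Lemma~\ref{lema-pos}(ii), each nonzero element of $A(p)$ is strongly positive or strongly negative, a fact proved in~\cite{los} for odd $g$ and $r_0>0$. Under those assumptions, part (i) of the next result is essentially in~\cite{clos}, and parts (ii) and (iii) are close to results in~\cite{los}.

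\begin{prop}\label{prop-sections}
Let $h\in\UU$ and $p\in P$.
\begin{itemize}
\item[(i)] If $p\notin\Pf$, then $A(p)=\{0\}$. If $c(t,p)\to0$ as $t\to\infty$, then $u(t,p,z)\to0$ for every $z\in X$.
\item[(ii)] Let $r_0>0$ and $M(p)<\infty$. Then $A(p)$ contains the segment
$\Sigma(p)=\{s\,e(p)\mid|s|\le r_0/M(p)\}$. This segment is scrambled if $p\in\Pc$, and it equals $A(p)$ if $p\in\Pm$.
\item[(iii)] Assume {\rm(c4)}. If $r_0=0$ or $p\notin\Pc$, then every scrambled subset of $\{p\}\times A(p)$ has at most three points.
\end{itemize}
\end{prop}
\begin{proof}
Part (i) follows from~\eqref{dom}.

(ii) Let $v(t)=c(t,p)\,e(p{\cdot}t)$. For $|s|\le r_0/M(p)$, $s\,v$ is a bounded entire solution of~\eqref{pde}. The distance between two of these solutions is $|s-s'|\,c(t,p)$. By (F2), $\liminf_{t\to\infty}c(t,p)=0$. This proves the first two claims.

Let $p\in\Pm$, and let $u$ be a bounded entire solution with $u(0)\ne0$. Replacing $g(p,x,y)$ by $-g(p,x,-y)$ if necessary, we may assume that $u(t)\gg0$ for all $t$. By comparison, $\mu(t)=\max_{\bar U}u(t)/v(t)$ is nonincreasing. Choose $t_n\to-\infty$ with $c(t_n,p)\to M(p)$ and $(p{\cdot}t_n,u(t_n))\to(q,z)$. It follows that $\mu_*=\lim_{t\to-\infty}\mu(t)$ is finite, and that
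\[
w(t)=\mu_*M(p)\,c(t,q)\,e(q{\cdot}t)-u(t,q,z)
\]
is nonnegative and has a zero for each $t\ge0$.

Apply Lemma~\ref{lema-pos}(i) with $V=h$ and $F=-g(q{\cdot}t,\cdot,u(t,q,z))\ge0$. It gives $z=\mu_*M(p)\,e(q)$ and $g(q,\cdot,z)=0$, so $\mu_*M(p)\le r_0$. Then $u\le\mu_*v\le r_0$ at all times, and $u$ solves the linear equation. Lemma~\ref{lema-pos}(ii), applied to $u-\mu(0)v$, gives $u(0)=\mu(0)\,e(p)\in\Sigma(p)$.

(iii) By (i), we may assume that $r_0=0$ or $\sup_{t\ge0}c(t,p)=\infty$. It is enough to show that any two strongly positive solutions are asymptotic, since negative ones are treated in the same way. Taking the minimum and the maximum of the initial data, we reduce to two solutions $0\ll u_1\le u_2$.

For $0<\lambda\le1$, the map $w=u_1-\lambda u_2$ solves the equation of Lemma~\ref{lema-pos} with
\[
V=h+\int_0^1g_y(\cdot,\cdot,\lambda u_2+sw)\,ds\,,\qquad F=g(\cdot,\cdot,\lambda u_2)-\lambda\,g(\cdot,\cdot,u_2)\ge0\,.
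\]
Hence $\min_{\bar U}u_1(t)/u_2(t)$ is nondecreasing, with a limit $\lambda_*\in(0,1]$. If $\lambda_*=1$, the solutions are asymptotic.

Suppose that $\lambda_*<1$, and let $(q,z_1,z_2)$ be a limit point of $(p{\cdot}t,u_1(t),u_2(t))$ as $t\to\infty$. If $z_2\ne0$, then $u(t,q,z_1)-\lambda_*u(t,q,z_2)$ is nonnegative and has a zero for each $t>0$. Lemma~\ref{lema-pos}(i) and (c4) give $z_1=\lambda_*z_2$ and $\|z_2\|\le r_0$. Both relations are trivial if $z_2=0$.

If $r_0=0$, both solutions therefore tend to $0$. If $r_0>0$, then $\limsup_{t\to\infty}\|u_1(t)\|\le\lambda_*r_0<r_0$, so $u_1$ eventually solves the linear equation. Then $u_1(t)\ge\varepsilon\,c(t,p)\,e(p{\cdot}t)$ for some $\varepsilon>0$ and all large $t$. This is impossible, as $u_1$ is bounded and $\sup_{t\ge0}c(t,p)=\infty$.
\end{proof}

In particular, under (c4), the section $A(p)$ is chaotic if and only if $r_0>0$ and $p\in\Pc$. We can now prove the main result. The sets of coefficients in it do not depend on $g$.

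\begin{teor}\label{teor-main}
Let $g$ satisfy {\rm(c1)--(c3)} with $r_0>0$.
\begin{itemize}
\item[(i)] For $h$ in a residual subset of $\CO$, the sections of $\A$ are trivial $\nu$-almost everywhere, and they are fully chaotic over uncountably many dense orbits of $P$.
\item[(ii)] Let the base be quasi-periodic and let $h\in\UU$. If $h$ is of class $C^r$ with $r=(D+1)2^{D+1}$, or if $D=2$ and $h$ is Lipschitz, then the sections of $\A$ are fully chaotic over uncountably many dense orbits of $P$.
\item[(iii)] Over any base, there is a subset of $\UU$, dense in $\CO$, for which the sections of $\A$ are nontrivial over exactly one orbit and no section contains a Li-Yorke pair. If the base is distal, for instance almost periodic, then $\A$ contains no Li-Yorke pair at all.
\item[(iv)] For $D\ge2$ and $0<r<\rho_D$, there are a quasi-periodic base $\T^D$ and a map $h\in\UU$ of class $C^r$ such that no section of $\A$ is chaotic if $g$ satisfies {\rm(c4)}.
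\end{itemize}
\end{teor}
\begin{proof}
By Proposition~\ref{prop-sections}, $A(p)$ is trivial for $p\notin\Pf$ and fully chaotic for $p\in\Pm$. So (i) follows from Theorem~\ref{teor-generic}, and (ii) from Theorem~\ref{teor-qp}.

For (iii), take the maps in Theorem~\ref{teor-orbit}. Over the orbit of $p_0$ the sections contain the nondegenerate segments $\Sigma(p)$, and all solutions tend to $0$. Elsewhere the sections are trivial. Over a distal base, the two points of a Li-Yorke pair must lie in the same section.

Part (iv) follows from Theorem~\ref{teor-sharp} and Proposition~\ref{prop-sections}(iii).
\end{proof}

\begin{nota}
Theorem~5.9 in~\cite{clos} is the case in which $\Pm$ has full measure. Indeed, if $h\in\UU$ and $\nu(\Pf)=1$, then $M<\infty$ almost everywhere by Proposition~5.5 in~\cite{clos}. Since $M(p{\cdot}t)=M(p)/c(t,p)$, countably many translates of $\{M<1+\varepsilon\}$ cover $\{M<\infty\}$. So this set has positive measure for each $\varepsilon>0$. Birkhoff's theorem, applied in both time directions, gives $\nu(\Pm)=1$.
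\end{nota}

\begin{nota}
Part (ii) covers analytic coefficients with $\nu(\Pf)=0$. Suppose that there are vectors $n_k\in\Z^D$ of increasing norm with $|n_k\cdot\omega|\le\exp(-|n_k|)$, and let
\[
h=\gamma_0+\sum_k(n_k\cdot\omega)\cos(2\pi n_k\cdot p)\,.
\]
If $\ell_h(t,p)=f(p{\cdot}t)-f(p)$ with $f$ continuous, the Fourier coefficients $\hat f(n_k)$ would not tend to $0$. So $h\in\UU$. Besides, $\ell_h(-t,-p)=-\ell_h(t,p)$. If $\nu(\Pf)=1$, then $\ell_h(\cdot,p)$ would be bounded above, and hence also below, for almost every $p$. This contradicts (F2).
\end{nota}

\begin{nota}
Two questions are not settled here. For $D\ge3$ we only locate the critical regularity in (ii) between $\rho_D$ and $(D+1)2^{D+1}$. Also, when (c4) fails, we do not decide whether a section with $p\in\Pf$ and $\sup_{t\ge0}c(t,p)=\infty$ can be chaotic. Parts (i)--(iii) of Theorem~\ref{teor-main} do not use (c4).
\end{nota}

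\end{document}
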